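# Sharp Supersaturation for Graphs Far from Being $r$-Partite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph with $(1-1/r)n^2/2-t$ edges, and suppose that $D$ edges must be deleted to make it $r$-partite. Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh proved that $G$ contains at least $e^{-O(r)}(n/r)^{r-1}(D-t)$ copies of $K_{r+1}$, which is tight apart from the exponential factor. We settle whether this factor is needed. Near the Turán density it is not: for some absolute constant $\delta>0$, if $t\le\delta n^2/r$ and $t\le D$, then there are at least $\delta(n/r)^{r-1}D$ copies. In general it is needed, even for graphs with $t\le n^2/(12r)$.

## 1 Introduction

By Turán's theorem [13], a graph on $n$ vertices with more than $(1-\frac1r)\frac{n^2}{2}$ edges contains a copy of $K_{r+1}$. When $r$ divides $n$, this bound is attained by the *Turán graph* $T_r(n)$, the complete $r$-partite graph whose classes are as equal as possible. We call
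$$t(G)=\Big(1-\frac1r\Big)\frac{n^2}{2}-e(G)$$
the *deficit* of an $n$-vertex graph $G$, allowing it to be negative.

Two refinements of Turán's theorem have been especially fruitful. *Supersaturation* results, going back to Rademacher and Erdős [5] and developed by Lovász and Simonovits [11], give lower bounds on the number $k(G)$ of copies of $K_{r+1}$ when the deficit is negative. *Stability* results, beginning with Erdős and Simonovits [12], describe the $K_{r+1}$-free graphs of small deficit. Write $D_r(G)$ for the least number of edges whose deletion leaves an $r$-partite graph. Füredi [8] proved that $D_r(G)\le t(G)$ whenever $G$ is $K_{r+1}$-free; see Hu, Lidický, Martins, Norin and Volec [9] for improvements.

Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh combined the two directions in a single inequality.

**Theorem 1.1** ([2]). *For every $r\ge2$, every $n$-vertex graph $G$ satisfies*
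$$k(G)\ge\frac{n^{r-1}}{e^{2r}\,r!}\big(D_r(G)-t(G)\big).$$

The dependence on $r$ matters here. The theorem was used in [2], and later by Balogh and Samotij [3], to find the typical structure of $K_{r+1}$-free graphs when $r$ grows with $n$.

For an upper bound, let $r$ divide $n$ and put a bipartite graph with $m$ edges inside one class of $T_r(n)$. The resulting graph has $D_r=m$, $t=-m$ and $k=m(n/r)^{r-1}$. So, as noted in [2], Theorem 1.1 is tight up to a factor of roughly $e^r$. Does this exponential factor belong in the inequality?

Our main result shows that it can be removed completely for graphs near or above the Turán density.

**Theorem 1.2.** *There is an absolute constant $\delta>0$ such that the following holds for all $r\ge2$ and $n\ge 1$. If $G$ is an $n$-vertex graph with $t(G)\le\delta n^2/r$ and $t(G)\le D_r(G)$, then*
$$k(G)\ge\delta\Big(\frac nr\Big)^{r-1}D_r(G).$$

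We always have $t(G)\ge-D_r(G)$, and hence $D_r(G)\ge\frac12(D_r(G)-t(G))$. So for graphs of deficit at most $\delta n^2/r$, the coefficient in Theorem 1.1 can be replaced by $\frac\delta2(n/r)^{r-1}$. The example above shows that this is optimal up to an absolute constant.

The restriction on the deficit is also optimal up to an absolute constant.

**Theorem 1.3.** *For every $r\ge80$ there are arbitrarily large $n$ and $n$-vertex graphs $G$ with $t(G)\le n^2/(12r)$, $D_r(G)>t(G)$ and*
$$k(G)\le e^{-r/100}\Big(\frac nr\Big)^{r-1}\big(D_r(G)-t(G)\big).$$

In particular, the best coefficient in Theorem 1.1 is $e^{-\Theta(r)}(n/r)^{r-1}$.

Section 2 outlines our argument and introduces the random process on which it rests. The short proof of Theorem 1.3 is in Section 3, and Theorem 1.2 is proved in Section 4. Section 5 lists some remaining questions.

All graphs are finite and simple. We write $M(v)$ for the set of vertices *not* adjacent to $v$, including $v$ itself. Constants implicit in $O(\cdot)$ are absolute, and in particular do not depend on $r$.

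## 2 Overview and tools

Füredi's proof uses the degree majorization algorithm of Erdős [6]: choose a vertex, make its non-neighbors a class, and repeat in its neighborhood. As in the averaging argument of [2], we choose these vertices uniformly at random. The chosen vertices form a clique, so any vertex outside the $r$ largest classes witnesses a copy of $K_{r+1}$.

The proof has two main steps. We first show that if $D_r(G)\ge t(G)$, then the expected number of such leftover vertices is at least a constant multiple of $D_r(G)r/n$. We then convert leftover vertices into cliques. For this we use an exact formula for $k(G)$ as an expectation over the whole process (Lemma 2.5), which avoids losing a constant factor in each of $r$ rounds.

A *blowup* of a graph replaces its vertices by independent sets, called *classes*, and its edges by complete bipartite graphs. We need the following fact.

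**Lemma 2.1** (Erdős, Győri and Simonovits [7]). *A blowup has an $r$-partition with the minimum number of edges inside the parts in which no class is split.*

*Proof.* Start with an optimal partition and treat the classes in turn. The vertices of a class are pairwise non-adjacent and have the same neighbors, so they can all be moved to a part containing the fewest of these neighbors. ∎

Consequently, blowing up every vertex by a factor $q$ multiplies $t$ and $D_r$ by $q^2$, and $k$ by $q^{r+1}$. All our inequalities are invariant under this operation. In particular, we may assume $n\ge r$.

It is convenient to rescale so that a class of $T_r(n)$ has weight about 1. Fix $\omega=r/n\le1$. Each vertex has *weight* $\omega$, and each pair of vertices has weight $\omega^2$. For a vertex set $S$, put $\|S\|=\omega|S|$ and $\int_Sh=\omega\sum_{v\in S}h(v)$. We omit $S$ when it is the whole vertex set.

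We keep the same $\omega$ when vertices are deleted. For a graph $H$ on at most $n$ vertices, put $W=\|V(H)\|\le r$ and $d(v)=\|M(v)\|$, and define
$$D=\omega^2D_r(H),\qquad \kappa=\omega^{r+1}k(H),\qquad s=\frac12\int d-W+\frac r2 .$$
If $H$ has exactly $n$ vertices, then $s=\omega^2t(H)$.

Consider a partition of $V(H)$ into any number of parts, of weights $x_1,x_2,\dots$. Let $I$ be the weight of the edges inside parts, and let $X$ be the weight of the non-adjacent pairs meeting two parts. We call pairs of these two kinds *errors*. Since $\int d=\sum x_i^2-2I+2X$, we have
$$s=\frac12\sum_ix_i^2-W+\frac r2-I+X. \tag{1}$$

**Observation 2.2.** *Suppose that $r$ disjoint, possibly empty, sets contain edges of total weight $I$ and cover all vertices except a set of weight $\sigma$. Then $D\le I+\sigma$.*

Indeed, we can add the remaining vertices one at a time to the currently lightest set, whose weight is at most $W/r\le1$. In particular, deleting one vertex or changing the edges at one vertex changes $D$ by at most $\omega$.

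We now define the *greedy process* on $H$. Let $U_1=V(H)$. As long as $U_i$ is nonempty, choose a *pivot* $v_i\in U_i$ uniformly at random, and set
$$V_i=M(v_i)\cap U_i,\qquad U_{i+1}=U_i\setminus V_i,\qquad x_i=\|V_i\|.$$
The sets $V_i$ partition $V(H)$, and the pivots form a clique. From now on, $I$ and $X$ refer to this random partition.

**Lemma 2.3.** *Conditionally on $U_i\neq\emptyset$, every function $h$ on $U_i$ satisfies $\mathbb E[x_ih(v_i)]=\mathbb E\int_{V_i}h$.*

*Proof.* As non-adjacency is symmetric, both sides equal $\frac{\omega}{|U_i|}\sum_{v\in U_i}|M(v)\cap U_i|\,h(v)$. ∎

The greedy process is the pivot algorithm of Ailon, Charikar and Newman [1] for correlation clustering, run on the complement of $H$. The next lemma is their analysis of it, which we repeat in our notation.

**Lemma 2.4** ([1]). *If some partition of $V(H)$ has errors of total weight at most $\Delta$, then $\mathbb EX=2\,\mathbb EI\le2\Delta$.*

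*Proof.* Call a triple *bad* if it spans exactly one edge, and call the vertex outside this edge its *apex*. Say that a bad triple is *hit at $v$* if its vertex $v$ is chosen as a pivot while all three of its vertices remain. For a given triple, the three possible hits are equally likely.

The edges counted by $I$ correspond to bad triples hit at the apex. The pairs counted by $X$ correspond to bad triples hit at another vertex. Hence $\mathbb EX=2\,\mathbb EI$.

Every bad triple contains an error of the given partition. For a fixed error $ab$, at most one bad triple $abv$ is hit at $v$, because such a hit removes $a$ or $b$. Summing over the errors gives $\mathbb EI\le\Delta$. ∎

Our last tool is the formula for the number of cliques. For a set $J$ of steps of the process, let $\mu_J(u)=|\{j\in J:u\in M(v_j)\}|$, and put
$$Z=\sum_{|J|=r+1}\ \prod_{i\in J}\int_{V_i}\frac1{\mu_J}.$$

**Lemma 2.5.** $\mathbb EZ=\kappa$.

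*Proof.* For a clique $K$ of any size, put $\mu_K(u)=|K\cap M(u)|$. Let $Z_K=0$ unless all vertices of $K$ become pivots, in which case let
$$Z_K=\prod_{i:\,v_i\in K}\ \sum_{u\in V_i}\frac1{\mu_K(u)}.$$
Then $Z=\omega^{r+1}\sum_{|K|=r+1}Z_K$, so it suffices to prove that $\mathbb EZ_K=1$ for every clique $K$. This is trivial for $K=\emptyset$, and we use induction on $|V(H)|$.

Let $M(K)=\bigcup_{v\in K}M(v)$, and condition on the first pivot $v$.

- If $v\in M(K)\setminus K$, then a vertex of $K$ is removed without being a pivot, so $Z_K=0$.
- If $v\notin M(K)$, then $K\subseteq U_2$, and the conditional expectation is 1 by induction.
- If $v\in K$, then $K-v\subseteq U_2$ and $\mu_K=\mu_{K-v}$ on $U_2$. By induction, the conditional expectation is $\sum_{u\in M(v)}1/\mu_K(u)$.

The quantities in the last case sum to $|M(K)|$ over $v\in K$. So the conditional expectations sum to $|V(H)|$, as required. ∎

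## 3 Joins of pentagons

The *join* of several graphs is obtained from their disjoint union by adding all edges between different graphs. Pentagon blowups are the natural obstacle to improving Füredi's bound (see [7, 9]). A join of $r/2$ equal balanced pentagon blowups has $D_r=\frac45t$, and it has exponentially fewer copies of $K_r$ than the Turán graph. We will add just enough independent sets to push $D_r$ above $t$.

*Proof of Theorem 1.3.* Write $r=40b+h$ with $b\ge2$ and $0\le h<40$. Let $G$ be the join of

- $20b$ blowups of $C_5$, each with classes of size 16,
- $b$ independent sets of size 40, and
- $h$ independent sets of size 41.

Then $n=41r$ and $\sum_v|M(v)|=78400b+1681h$. Therefore
$$t(G)=\frac12\Big(\sum_v|M(v)|-\frac{n^2}r\Big)=5580b\le\frac{n^2}{12r}.$$

By Lemma 2.1, some optimal $r$-partition splits no class. We claim that a part consisting of $j$ pentagon classes and $i$ other classes spans at least $256(j+2i-2)$ edges. If $i\ge1$, then one large class is incident to at least $640j+1600(i-1)$ edges of the part, which is enough. If $i=0$, note that no three classes are pairwise non-adjacent. So the graph on the $j$ classes has at most two components, and hence at least $j-2$ edges. Summing over the parts gives
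$$D_r(G)\ge256\big(100b+2(b+h)-2r\big)=5632b,$$
and so $D_r(G)-t(G)\ge52b$.

The number $k(G)$ is the coefficient of $x^{r+1}$ in
$$(1+80x+1280x^2)^{20b}(1+40x)^b(1+41x)^h.$$
Evaluate this polynomial at $x=5/4$. Since $2101/51.25^2<0.8$ and $51\cdot0.8^{20}<0.6$, we get
$$\frac{k(G)}{41^{r+1}}\le\frac1{51.25}\left(51\Big(\frac{2101}{51.25^2}\Big)^{20}\right)^{b}\Big(\frac{52.25}{51.25}\Big)^{39}\le\frac{0.6^b}{24}.$$
As $b\ge2$, it follows that
$$\frac{k(G)}{41^{r-1}(D_r(G)-t(G))}\le\frac{41^2\cdot0.6^b}{24\cdot52b}\le0.7\cdot0.6^b\le e^{-0.4(b+1)}\le e^{-r/100}.$$
Balanced blowups of $G$ give arbitrarily large examples. ∎

## 4 Proof of Theorem 1.2

Most of the work goes into a variant of Theorem 1.2 in which we restrict the distance from being $r$-partite instead of the deficit.

**Theorem 4.1.** *There are absolute constants $0<\gamma\le1$ and $C\ge1$ with the following property. Let $G$ be a graph on $n\ge r$ vertices with $s\le D$. If $D\le\gamma r$ or $r\le200/\gamma$, then $D\le C\kappa$.*

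The main theorem follows by Zykov symmetrization [14], applied to a linear combination of clique counts as in Bollobás [4].

*Proof of Theorem 1.2.* Let $\delta=\gamma/(4C)$. By taking a blowup, we may assume that $r+3$ divides $n$. We are given $s(G)\le\delta r$ and $s(G)\le D(G)$, and we must show that $\kappa(G)\ge\delta D(G)$. By Theorem 4.1, we may assume that $D(G)>\gamma r>200$.

Put $\Phi=s+2C\kappa$. Every $n$-vertex graph with $D\le\gamma r$ satisfies $\Phi\ge D$. This is trivial if $s>D$, and otherwise Theorem 4.1 gives $D-s\le2D\le2C\kappa$.

Let $H$ minimize $\Phi$ among the $n$-vertex graphs with $D\ge\gamma r-1$. Subject to this, let $H$ have as many pairs of *twins* (vertices with the same neighborhood) as possible. We claim that $\Phi(H)\ge\gamma r-1$. This is clear if $D(H)\le\gamma r$, so suppose that $D(H)>\gamma r$. Then any change at a single vertex keeps $D\ge\gamma r-1$.

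Suppose that $u$ and $v$ are non-adjacent but are not twins, and that $u$ has at least as many twins as $v$. Replacing $v$ by a twin of $u$, and replacing $u$ by a twin of $v$, change $\Phi$ by opposite amounts. By minimality, neither changes $\Phi$. But the first operation increases the number of twin pairs, a contradiction. So $H$ is complete multipartite.

Next, suppose that two classes have sizes $a\ge b+2$. With $a+b$ and all other classes fixed, $\Phi$ is a constant plus $\lambda ab$ for some $\lambda$. Moving a vertex from the larger class to the smaller shows that $\lambda\ge0$. Then moving a vertex the other way does not increase $\Phi$ and creates more twin pairs, a contradiction. Hence $H=T_p(n)$ for some $p$.

If $p\le r+2$, then Observation 2.2 gives $D(H)\le2$, so $p\ge r+3$. By Zykov's theorem [14], $T_p(n)$ has the most copies of $K_{r+1}$ among $K_{p+1}$-free graphs on $n$ vertices. Therefore
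$$\kappa(H)\ge\kappa(T_{r+3}(n))=\binom{r+3}{2}\Big(\frac r{r+3}\Big)^{r+1}\ge\frac{r^2}{2e^3}\ge r.$$
As $s(H)\ge-r/2$, the claim follows.

We now have $\Phi(G)\ge\gamma r-1\ge3\gamma r/4$ and $s(G)\le\gamma r/4$, so $2C\kappa(G)\ge\gamma r/2$. A random $r$-partition shows that $D(G)\le r/2$. Thus $\kappa(G)\ge\gamma D(G)/(2C)$, as required. ∎

The rest of this section proves Theorem 4.1. Let $G$ be a graph on $n\ge r$ vertices with $s(G)\le D(G)$.

### 4.1 The leftover vertices

Repeatedly delete a vertex $v$ with $d(v)>3$ in the current graph, and let $H$ be the graph that remains. From here on, the symbols $M,d,W,s,D,\kappa$ refer to $H$. In particular, $d(v)\le3$ for every $v$.

Each deletion decreases $s$ by $\omega(d(v)-1-\omega/2)\ge3\omega/2$, and decreases $D$ by at most $\omega$. Hence
$$D-s\ge\frac{r-W}2,\qquad D\le D(G)\le D+(r-W),\qquad\kappa\le\kappa(G). \tag{2}$$

Run the greedy process on $H$. Call the $r$ heaviest parts *main*, breaking ties arbitrarily and adding empty parts if there are fewer than $r$. Call the other parts *leftover*. Define
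$$\Lambda=\sum_{i\text{ main}}(x_i-1)^2,\qquad\sigma=\sum_{i\text{ leftover}}x_i,\qquad\bar\sigma=\mathbb E\sigma.$$

By (1) we have $s\ge\Lambda/2-\sigma-I+X$, and by Observation 2.2 we have $D\le I+\sigma$. Taking expectations and using $\mathbb EX=2\,\mathbb EI$, we get $D-s\le2\bar\sigma-\mathbb E\Lambda/2$. Together with (2), this gives
$$\mathbb E\Lambda+(r-W)\le4\bar\sigma. \tag{3}$$

So far we know that $\bar\sigma$ controls the difference $D-s$. The next proposition shows that it controls $D$ itself. The idea is that the parts can all have weight close to 1 only if the complement of $H$ resembles a disjoint union of cliques. This is similar in spirit to the stability results of Kelly and Postle [10] for the Caro–Wei bound.

**Proposition 4.2.** $D=O(\bar\sigma)$.

*Proof.* For $z\in V_i$, let $d^*(z)=\|M(z)\cap U_i\|$. Put $g(z)=\mathbb E(d^*(z)-1)^2$. By Lemma 2.3, the bound $x_i\le3$ and (3),
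$$\int g=\mathbb E\sum_ix_i(x_i-1)^2\le3\,\mathbb E\Lambda+4\bar\sigma=O(\bar\sigma). \tag{4}$$

To estimate $g$, we run the process in continuous time. Give the vertices independent exponential clocks of rate $\omega$. A vertex becomes a pivot if it has not been removed when its clock rings. Note that a vertex $y$ is certainly a pivot if it is the first to ring in $M(y)$.

Define
$$o(y,z)=\|M(y)\cap M(z)\|,\qquad\rho(z)=\int_{u\in M(z)}\|M(u)\setminus M(z)\|=\int_{y\notin M(z)}o(y,z),$$
so that $\rho(z)\le9$. Let $\eta=10^{-4}$, and call $z$ *regular* if $|d(z)-1|\le\eta$ and $\rho(z)\le28\eta$.

**Claim 4.3.** *The vertices that are not regular have total weight $O(\bar\sigma)$.*

*Proof.* By (4), it suffices to bound $g(z)$ below by a positive absolute constant whenever $z$ is not regular. If $d(z)<1-\eta$, this follows from $d^*(z)\le d(z)$.

Suppose that $d(z)>1+\eta$, and let $\tau=\eta/36$. Let $R$ be the set of $u\in M(z)$ such that no vertex of $M(u)\setminus M(z)$ rings before time $\tau$. Then $\mathbb E\|M(z)\setminus R\|\le\tau\rho(z)\le\eta/4$. So $\|R\|\ge1+\eta/2$ with probability at least $1/2$.

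The set $R$ is determined by the clocks outside $M(z)$. Given such an $R$, some $u\in R$ rings before time $\tau$ with probability at least $1-e^{-\tau}$. Before time $\tau$, a vertex of $R$ can be removed only by a pivot in $M(z)$, and the first such pivot removes $z$. So in this event $z$ is removed before time $\tau$, and $d^*(z)\ge\|R\|\ge1+\eta/2$.

Finally, suppose that $|d(z)-1|\le\eta$ and $\rho(z)>28\eta$. Condition on the event that no vertex of $M(z)$ rings before time 1, which has probability at least $e^{-3}$. Let $u\in M(z)$ and $y\in M(u)\setminus M(z)$. The conditional probability that $y$ rings before time 1, and is the first to ring in $M(y)\cup M(u)$, is at least $\omega(1-e^{-6})/6\ge\omega/7$. In that case $y$ is a pivot and removes $u$. For fixed $u$, these events are disjoint.

The weight removed from $M(z)$ by time 1 therefore has conditional expectation at least $\rho(z)/7>4\eta$. This weight is at most 3, so it is at least $2\eta$ with conditional probability at least $2\eta/3$. As $z$ is still present at time 1, we then have $d^*(z)\le1-\eta$. ∎

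Call $z$ *good* if it is regular and the non-regular vertices of $M(z)$ have weight at most $\eta$. Since $d\le3$, double counting shows that the vertices that are not good also have weight $O(\bar\sigma)$.

Let $y$ and $z$ be good. The ordered adjacent pairs inside $M(y)$ have weight
$$d(y)^2-\int_{M(y)}d+\rho(y)\le(1+\eta)^2-(1-2\eta)(1-\eta)+28\eta\le33\eta.$$
Each pair with one vertex in $M(y)\cap M(z)$ and the other in $M(y)\setminus M(z)$ is either counted here or counted by $\rho(z)$. Hence $o(y,z)\big(d(y)-o(y,z)\big)\le61\eta$, which forces
$$o(y,z)<0.01\qquad\text{or}\qquad o(y,z)>0.98. \tag{5}$$

Since $o(y,y')\ge o(y,z)+o(y',z)-d(z)$, the second alternative in (5) is an equivalence relation on the good vertices. We call its classes *clusters*. A cluster is *heavy* if its weight is at least $0.9$.

**Claim 4.4.** *The edges inside clusters have weight $O(\bar\sigma)$, and so do the vertices outside heavy clusters.*

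*Proof.* For a good vertex $z$, let $B(z)$ be the set of neighbors of $z$ in its own cluster. The second expression for $\rho$ gives
$$\|B(z)\|\le2\rho(z)\le56\eta. \tag{6}$$
Each $y\in B(z)$ is the first to ring in $M(y)\cup M(z)\cup B(z)$ with probability at least $\omega/7$, and these events are disjoint. When one of them occurs, all of $M(y)$ is removed before $z$, so $d^*(z)<1/2$. Thus $g(z)\ge\|B(z)\|/28$, and the first assertion follows from (4).

For the second, the vertices $u\in M(z)$ with $\|M(u)\setminus M(z)\|>1/2$ have weight at most $56\eta$. By (5), every other good vertex of $M(z)$ lies in the cluster of $z$. So if this cluster is not heavy, then the vertices of $M(z)$ that are not good have weight at least $1-57\eta-0.9>0.09$. By double counting, such vertices $z$ have total weight $O(\bar\sigma)$. ∎

**Claim 4.5.** *There are at most $r+O(\bar\sigma)$ heavy clusters.*

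*Proof.* Fix an outcome of the process. Say that $V_i$ *captures* a heavy cluster $Q$ if $\|Q\cap V_i\|>0.6$. The leftover parts capture at most $2\sigma$ clusters. A main part captures at most five clusters, and at most one unless $x_i>1.2$. So at most $r+100\Lambda+2\sigma$ clusters are captured.

Suppose that $Q$ is heavy and is not captured. Consider the first step after which weight at least $0.2$ has been removed from $Q$. At that point at most $0.8$ has been removed, so weight at least $0.1$ remains. By (6), each remaining $z\in Q$ has
$$d^*(z)\le1+\eta-(0.2-56\eta)<0.9.$$
Hence $\int_Q(d^*-1)^2\ge10^{-3}$.

The number of heavy clusters is therefore at most $r+100\Lambda+2\sigma+10^3\int(d^*-1)^2$ in every outcome. Now take expectations and apply (3) and (4). ∎

By (6), every cluster has weight at most 2. Keep $r$ heavy clusters, or all of them if there are fewer. By Claims 4.4 and 4.5, they contain edges of weight $O(\bar\sigma)$ and miss vertices of weight $O(\bar\sigma)$. Observation 2.2 completes the proof. ∎

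We will also need to know that $\sigma$ is rarely very large.

**Lemma 4.6.** *We have $\mathbb EX=O(\bar\sigma)$ and $\mathbb E\sigma^2=O(\bar\sigma(1+D))$.*

*Proof.* Take an optimal $r$-partition $P_1,\dots,P_r$ of $H$, with weights $p_1,\dots,p_r$, and put $\Delta=s+2D$. By (1), the weight of its errors plus $\frac12\sum_j(p_j-1)^2$ equals $\Delta$. By (2) we have $\Delta\le3D$. Lemma 2.4 and Proposition 4.2 now give $\mathbb EX\le2\Delta=O(\bar\sigma)$.

Write $X=\sum_iX_i$, where $X_i\le9$ is the weight of the non-adjacent pairs between $V_i$ and $U_{i+1}$. Apply Lemma 2.4 to $H[U_{i+1}]$, with the restriction of the same partition. It shows that, given the first $i$ steps, $\sum_{j>i}X_j$ has expectation at most $2\Delta$. Therefore
$$\mathbb EX^2\le(9+4\Delta)\,\mathbb EX\le2\Delta(9+4\Delta).$$

Let $a_j=\max_i\|P_j\cap V_i\|$. By choosing for each $j$ a part $V_i$ attaining this maximum, we see that $\sigma\le\sum_j(p_j-a_j)$. The pairs in $P_j$ separated by the greedy partition have weight at least $p_j(p_j-a_j)/2$, and each such pair is counted by $D$ or by $X$. So the terms with $p_j\ge1/2$ sum to at most $4(D+X)$. Each other term is at most $1/2\le2(p_j-1)^2$. Altogether $\sigma\le4X+4\Delta$, and hence
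$$\mathbb E\sigma^2=O(\Delta(1+\Delta))=O(\bar\sigma(1+D)).\qquad∎$$

### 4.2 Counting the cliques

To bound $Z$ from below, we must control how much the sets $M(v_j)$ overlap. For $i<j$, put
$$\ell_{ij}=\|V_i\cap M(v_j)\|,\qquad\text{and let}\qquad L=\sum_{i<j}x_j\ell_{ij}.$$
Apply Lemma 2.3 at step $j$ with $h(u)=\|M(u)\setminus U_j\|$, and sum over $j$. This gives $\mathbb EL=\mathbb EX$. By (3) and Lemma 4.6, there is an absolute constant $A\ge1$ such that
$$\mathbb E\big[\Lambda+L+(r-W)\big]\le A\bar\sigma/4. \tag{7}$$
Call an outcome of the process *balanced* if $\Lambda+L+(r-W)\le A\sigma$.

**Lemma 4.7.** *There is an absolute constant $A'\ge1$ such that every balanced outcome with $\sigma>0$ satisfies*
$$Z\ge\binom{r+m}{r+1}\min(1,\sigma)\,e^{-A'(1+\sigma)},\qquad\text{where } m=\lceil\sigma/6\rceil.$$

*Proof.* For $i\in J$ we have $\int_{V_i}\mu_J=x_i+\sum_{j\in J,\,j>i}\ell_{ij}$. The Cauchy–Schwarz inequality and the bound $1/(1+x)\ge e^{-x}$ give
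$$\prod_{i\in J}\int_{V_i}\frac1{\mu_J}\ \ge\ \Big(\prod_{i\in J}x_i\Big)\exp\Big(-\sum_{i,j\in J,\ i<j}\frac{\ell_{ij}}{x_i}\Big). \tag{8}$$

Let $\beta=1/(20A)$. We will group some of the parts into exactly $r+m$ *bins*. Each main part of weight at least $\beta$ is a bin by itself. Let $q$ be the number of other main parts, so that $q\le4\Lambda\le4A\sigma$. We need $q+m$ further bins, which we form from leftover parts.

*Case 1: $\sigma<2\beta$.* Here $\Lambda<1/10$, so $q=0$, and $m=1$. Put all the leftover parts into a single bin of weight $\sigma$.

*Case 2: $\sigma\ge2\beta$.* Make each leftover part of weight at least $\beta$ a bin. Group the others greedily into bins of weight in $[\beta,2\beta)$, leaving weight less than $\beta\le\sigma/2$ unused. As each bin has weight at most 3, this produces at least $\sigma/6$ bins, which suffices if $q=0$. If $q\ge1$, then all leftover parts have weight less than $\beta$, so it produces at least $\sigma/(4\beta)=5A\sigma\ge q+\sigma/6$ bins. In either event we can keep exactly $q+m$ of them.

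Let $y_1,\dots,y_{r+m}$ be the weights of the bins. For $x\ge\beta$ we have $\log x\ge1-1/x\ge(x-1)-(x-1)^2/\beta$. Also $\sum_{i\text{ main}}(x_i-1)=W-r-\sigma$, and omitting the $q$ light main parts only increases this sum. So the main bins contribute at least $-(r-W)-\sigma-\Lambda/\beta\ge-O(\sigma)$ to $\sum_b\log y_b$. The other bins contribute $\log\sigma$ in Case 1, and at least $(q+m)\log\beta$ in Case 2. Hence
$$\sum_b\log y_b\ge\log\min(1,\sigma)-O(1+\sigma). \tag{9}$$

With the outcome of the process still fixed, choose a random set $J$ as follows. Select $r+1$ bins uniformly, and from each selected bin independently choose one part with probability proportional to its weight. Writing $\pi(J)$ for the probability of $J$, we have
$$\frac{\prod_{i\in J}x_i}{\pi(J)}=\binom{r+m}{r+1}\prod_{b\text{ selected}}y_b.$$
Each bin is selected with the same probability, which is at most 1. So the expected logarithm of the last product also satisfies the negative lower bound in (9).

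The weights of any two different bins have product at least $\beta\min(\beta,\sigma)$. Two parts $i,j$ are therefore both chosen with probability at most $x_ix_j/(\beta\min(\beta,\sigma))$. It follows that
$$\mathbb E_J\sum_{i,j\in J,\ i<j}\frac{\ell_{ij}}{x_i}\le\frac{L}{\beta\min(\beta,\sigma)}=O(1+\sigma).$$

Finally, $Z$ is at least the expectation over $J$ of the left side of (8) divided by $\pi(J)$. Jensen's inequality and the two estimates above give the lemma. ∎

*Proof of Theorem 4.1.* Let $\varepsilon=e^{-12(2A'+1)}$. By Lemma 4.6, there is an absolute constant $A''\ge1$ such that, for every $T>0$,
$$\mathbb E\big[\sigma\mathbf 1_{\sigma>\max(T,\varepsilon r)}\big]\le\frac{\mathbb E\sigma^2}{\max(T,\varepsilon r)}\le A''\bar\sigma\Big(\frac1T+\frac D{\varepsilon r}\Big). \tag{10}$$
Set $\gamma=\varepsilon/(8A'')$ and $T=200/\gamma$. If $D(G)\le\gamma r$, then the right side of (10) is at most $\bar\sigma/4$. If $r\le200/\gamma$, then $\sigma\le r\le T$, so the left side is zero.

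By (7), the outcomes that are not balanced contribute at most $\bar\sigma/4$ to $\mathbb E\sigma$. Hence the balanced outcomes with $0<\sigma\le\max(T,\varepsilon r)$ contribute at least $\bar\sigma/2$.

Consider such an outcome. If $\sigma\le T$, then Lemma 4.7 gives $Z\ge c\sigma$ with $c=e^{-A'(1+T)}/T$. If $T<\sigma\le\varepsilon r$, then $m\le\sigma$ and $m-1\ge\sigma/12$, so
$$\binom{r+m}{r+1}\ge\Big(\frac rm\Big)^{m-1}\ge\varepsilon^{-\sigma/12}=e^{(2A'+1)\sigma}.$$
In this case Lemma 4.7 gives $Z\ge e^\sigma\ge c\sigma$.

By Lemma 2.5 and (2), we obtain $\kappa(G)\ge\mathbb EZ\ge c\bar\sigma/2$. On the other hand, (2), (3) and Proposition 4.2 give $D(G)\le D+(r-W)=O(\bar\sigma)$. So $D(G)=O(\kappa(G))$, as required. ∎

## 5 Concluding remarks

We have not tried to optimize the constants, and the value of $\delta$ given by our proof is extremely small. Let $\delta^*$ be the supremum of those $\alpha$ for which the inequality
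$$k(G)\ge c(\alpha)\Big(\frac nr\Big)^{r-1}\big(D_r(G)-t(G)\big)$$
holds for all $r$ and all graphs with $t(G)\le\alpha n^2/r$, where $c(\alpha)>0$ is independent of $r$. Theorems 1.2 and 1.3 show that $0<\delta^*\le1/12$. It would be interesting to determine $\delta^*$, and to know whether joins of pentagon blowups and independent sets are responsible for the transition.

We have also not found the exact exponential rate for unrestricted graphs. If $c_r(n/r)^{r-1}$ is the best coefficient in Theorem 1.1, then
$$e^{-(1+o(1))r}\le c_r\le e^{-r/100}$$
for large $r$. The construction in Section 3 suggests that this rate depends on how close $D_r(G)/t(G)$ can come to 1 for $K_{r+1}$-free graphs with few copies of $K_r$. This ties the question to the sharp form of Füredi's theorem studied in [9].
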